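\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\setlist{noitemsep,topsep=4pt}
\setlist[enumerate]{label=(\roman*)}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\mfL}{\mathfrak{L}}
\newcommand{\mfl}{\mathfrak{l}}
\newcommand{\mfm}{\mathfrak{m}}
\newcommand{\mfg}{\mathfrak{g}}
\newcommand{\mfh}{\mathfrak{h}}
\newcommand{\z}{\mathsf{z}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\ba}{{\boldsymbol{\alpha}}}
\newcommand{\RP}{\mathrm{RP}}
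\DeclareMathOperator{\Exp}{Exp}
\DeclareMathOperator{\Log}{Log}
\DeclareMathOperator{\ev}{ev}

\title{Optimal regularity and rigidity for the renormalization\\ of rough paths based on multi-indices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We find the exact loss of H\"older regularity under every translation of rough paths based on multi-indices. We then prove a converse, with no algebraic assumption. Every transformation of these rough paths that is local in time and continuous is, up to a drift, either a translation combined with a change of affine connection on the line, or a map of rank one. For non-degenerate transformations defined only on $\alpha$-rough paths, the same rigidity holds below the top level when $\alpha\le 1/5$, and this threshold is optimal.
\end{abstract}

\tableofcontents

\section{Introduction}

This paper is about the renormalization of scalar rough differential equations
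\begin{equation}\label{rde}
dY_t=\sum_{\mfl\in\mfL}a_\mfl(Y_t)\,dX^\mfl_t ,
\end{equation}
where $\mfL$ is a non-empty finite set, the $a_\mfl:\R\to\R$ are smooth and the $X^\mfl:[0,1]\to\R$ are H\"older continuous. In general \eqref{rde} has a meaning only after $X$ is enhanced to a rough path \cite{Lyo98,Gub04,Gub10}. Since $Y$ is scalar, the enhancement can be indexed by monomials in the derivatives of the $a_\mfl$, that is, by multi-indices. This point of view comes from regularity structures \cite{OSSW,LOT} and was brought to rough paths by Linares \cite{Lin23}.

\medskip

Renormalization adds counterterms $c_\mfl$ to the nonlinearities. Bruned, Chevyrev, Friz and Prei\ss{} \cite{BCFP} realized this as a translation of geometric and branched rough paths. For multi-indices, the main theorem of \cite[Subsection 4.3]{Lin23} treats two classes of counterterms of length at most $N$, and states that the translation $T_c$ maps $\alpha$-rough paths to $\alpha/N$-rough paths, with a refinement when the translated components are more regular. Bellingeri, Bruned and Hou \cite[Section 4]{BBH} went on to study general translations, their regularity and their effect on \eqref{rde}. Axioms for translations over other Hopf algebras were proposed in \cite{BFPP,Rah21}. All these works start from an algebraic map and show that it preserves rough paths. Here we ask for the converse: which transformations of rough paths are there, and how much regularity does each one lose? Some restriction is needed, because rough paths can be modified by arbitrary H\"older functions of time \cite{TZ20}. We only ask that a transformation be continuous and \emph{local}: its output on a time interval depends only on its input on that interval, and not on the position of the interval. This is the strong locality that Chevyrev and Ferrucci \cite{CF26} consider for the different problem of lifting paths.

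\medskip

Section \ref{sec:alg} describes the Lie algebra $T$ of multi-indices. In Section \ref{sec:rp} we allow one H\"older exponent per noise, before and after translation, and determine for every $c$ exactly which exponents are admissible (Theorem \ref{th:trans}). In Section \ref{sec:loc} we show that every local transformation is given by a drift and a truncated Lie morphism, and we find its optimal regularity (Theorem \ref{th:loc}). Section \ref{sec:rig} contains the main result, Theorem \ref{th:main}, which lists all local transformations defined on rough paths of every regularity. Apart from the drift and a family of rank one, they are the substitutions
\begin{equation}\label{intro}
a_\mfl\longmapsto a_\mfl+c_\mfl,\qquad \tfrac{d}{dy}\longmapsto\text{the covariant derivative with Christoffel symbol }\omega ,
\end{equation}
where $\omega$ is a function of the derivatives of the $a_\mfl$. Translations are the case $\omega=0$. They do not exhaust the list: there are local transformations that fix the lifts of all smooth paths but move the It\^o lift of Brownian motion (Remark \ref{rem:ito}).

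One may also ask for transformations defined for a single exponent $\alpha$. If the images of the noises span at least two dimensions and $\alpha\le1/5$, we show that \eqref{intro} is forced on all levels but the last. This fails for $1/5<\alpha\le1/4$. We also treat a single noise when $\alpha\le1/7$ (Theorem \ref{th:fixed} and Proposition \ref{prop:sharp}). In the remaining cases with fixed exponents, Theorem \ref{th:loc} reduces the classification to a finite system of equations, which we do not solve. Section \ref{sec:trees} explains why there is no such rigidity for trees.

\medskip

Two classical ideas enter the proofs. Lie brackets are produced by rapidly oscillating paths, as in \cite{FO09}. A morphism of Lie algebras of vector fields is identified by recovering its action on functions, as in \cite{SP54,Gra78}. For this step we use that multiplication by a function is a $\frac12$-derivation in the sense of Filippov \cite{Fil98}; see \cite{FKL21} for the Witt algebra. The Lie subalgebra of $T$ generated by the noises, which does not see $\omega$, has recently been studied in \cite{MS26,DMS26}.

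\section{Algebraic preliminaries}\label{sec:alg}

\subsection{Multi-indices as differential polynomials}

Let $A$ be the real polynomial algebra in the variables $\z_\mfl^{(k)}$, $(\mfl,k)\in\mfL\times\N_0$, and let $K$ be its field of fractions. Let $D$ be the derivation with $D\z_\mfl^{(k)}=\z_\mfl^{(k+1)}$. We write $f'=Df$ and $\z_\mfl=\z_\mfl^{(0)}$. The variables of \cite{Lin23} are $\z_\mfl^{(k)}/k!$, which only rescales the monomials. A monomial $\z^\beta$ has \emph{length} $\ell(\beta)=\sum\beta(\mfl,k)$ and \emph{weight} $[\beta]=\sum(1-k)\beta(\mfl,k)$. Let $A_j$ be the span of the monomials of weight $j$, so that $DA_j\subset A_{j-1}$, and put $T=A_1$. The monomials of length $n\ge1$ span a finite-dimensional subspace $T_n\subset T$, and we set
\[
T^{(N)}=\bigoplus_{n\le N}T_n,\qquad T^*=\prod_{n\ge1}T_n .
\]
With the product $uv'$, the space $T$ is the free Novikov algebra generated by the $\z_\mfl$ \cite{DL02}.

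Let $K_r\subset K$ be generated over $\R$ by the variables with $k\le r$, with $K_{-1}=\R$. The \emph{order} of $f$ is the least $r$ with $f\in K_r$. The chain rule gives the following fact.
\begin{equation}\label{order}
\parbox{0.85\textwidth}{If $f$ has order $r\ge0$, then $f'$ is a polynomial of degree exactly one in the variables of order $r+1$, with coefficients in $K_r$.}
\end{equation}
In particular $\ker D=\R$. The bracket $[u,v]=uv'-vu'$ makes $K$ a real Lie algebra and $T$ a subalgebra. For all $u,v,f,g\in K$,
\begin{equation}\label{basic}
[fu,gv]=fg[u,v]+uv(fg'-gf').
\end{equation}
Consequently
\begin{gather}
[u,fv]+[fu,v]=2f[u,v],\qquad [u,fv]-[fu,v]=2uvf',\label{half}\\
[u,fgv]+[fgu,v]=[fu,gv]+[gu,fv]=2fg[u,v].\label{four}
\end{gather}

\begin{lemma}\label{lem:struct}\mbox{}
\begin{enumerate}
\item Two elements of $K$ commute if and only if they are linearly dependent over $\R$. If $b_1,b_2\in T$ are linearly independent, then so are $b_1,b_2,[b_1,b_2]$.
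\item $T=\sum_\mfl A_0\z_\mfl$, and $A_0$ is the smallest unital subalgebra of $A$ that contains all $\z_\mfl'$ and is stable under all $\z_\mfl D$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) The first claim follows from $[u,v]=u^2(v/u)'$. If the second failed, $T$ would contain a two-dimensional non-abelian subalgebra, hence elements with $[x,y]=y\ne0$. But every monomial of $[x,y]$ is longer than the shortest monomial of $y$.

(ii) A monomial of weight one has a factor $\z_\mfl$. The algebra $A_0$ is generated by the monomials $\z_{\mfl_1}\cdots\z_{\mfl_{k-1}}\z_\mfm^{(k)}$ with $k\ge1$. Applying $\z_\mfl D$ to such a monomial gives $\z_\mfl\z_{\mfl_1}\cdots\z_{\mfl_{k-1}}\z_\mfm^{(k+1)}$, plus products of some $\z_{\mfl_i}'$ with a generator of order $k$. We conclude by induction on $k$.
\end{proof}

Let $\R[\xi]$ be the polynomial algebra in variables $\xi_\mfl$, $\mfl\in\mfL$. Let $\ev:A\to\R[\xi]$ be the algebra morphism that sends $\z_\mfl$ and $\z_\mfl'$ to $\xi_\mfl$ and all higher derivatives to $0$.

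\begin{lemma}\label{lem:ab}
The map $\ev$ identifies $T/[T,T]$ with the polynomials without constant term. In particular, $T_n$ is spanned modulo $[T,T]$ by the monomials $\z_{\mfl_1}\z_{\mfl_2}'\cdots\z_{\mfl_n}'$.
\end{lemma}
\begin{proof}
For $u\in T$, the substitution $\z_\mfl\mapsto\xi_\mfl y$, $D\mapsto d/dy$ turns $u$ into $\ev(u)y$. Linear vector fields commute, so $\ev$ vanishes on $[T,T]$.

By \eqref{half}, $[T,T]$ contains $f[u,v]$ and $uvf'$ for all $u,v\in T$ and $f\in A_0$. A monomial of $T$ with a factor $\z_\mfm^{(k)}$, $k\ge2$, can be written as $g\z_{\mfl_1}\cdots\z_{\mfl_k}\z_\mfm^{(k)}$ with $g\in A_0$. Take $u=g\z_{\mfl_1}$, $v=\z_{\mfl_2}$ and $f=\z_{\mfl_3}\cdots\z_{\mfl_k}\z_\mfm^{(k-1)}$. Then $uvf'$ is this monomial plus monomials with the factor $\z_\mfm^{(k-1)}$, and these are absent if $k=2$. By induction on $k$, the monomial lies in $[T,T]$. The remaining monomials are the $\z_{\mfl_1}\z_{\mfl_2}'\cdots\z_{\mfl_n}'$. They are symmetric in $\mfl_1,\dots,\mfl_n$ modulo $[T,T]$, because $f[\z_\mfl,\z_\mfm]\in[T,T]$.
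\end{proof}

\subsection{Gradings and the exponential map}

For $\ba=(\alpha_\mfl)\in(0,1]^\mfL$ put $|\beta|_\ba=\sum\alpha_\mfl\,\beta(\mfl,k)$. This grading is additive under products and preserved by $D$. For a polynomial or power series $u$, let $\deg_\ba u$ be the supremum of $|\beta|_\ba$ over the monomials of $u$, with $\deg_\ba0=-\infty$. Define $\deg u$ in the same way with the length. Let
\[
T^\ba=\{u\in T:\deg_\ba u\le1\},
\]
and let $\pi:T^*\to T^\ba$ be the projection. We identify a number $\alpha$ with the constant vector. Then $T^\alpha=T^{(N)}$ for $N=\lfloor1/\alpha\rfloor$.

The group law of \cite[Section 3]{Lin23} on $T^*$ is
\begin{equation}\label{star}
f*g=f+\sum_{k\ge0}\tfrac1{k!}f^kD^kg .
\end{equation}
This group is an inverse limit of simply connected nilpotent Lie groups, with Lie algebra $(T^*,[\cdot,\cdot])$. Its Lie group exponential
\[
\Exp u=\sum_{n\ge1}\tfrac1{n!}(uD)^{n-1}u
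\]
is a bijection of $T^*$, whose inverse we call $\Log$. Thus $\Log(f*g)=\Log f\bullet\Log g$, where $\bullet$ is the Baker--Campbell--Hausdorff product. The components of $\Exp$, $\Log$ and $\bullet$ are polynomials, homogeneous for every grading $|\cdot|_\ba$.

\subsection{Substitutions and changes of connection}

Given $b=(b_\mfl)\in T^\mfL$ and $\omega\in K$, define an algebra morphism $\Phi=\Phi_{b,\omega}:A\to K$ by
\begin{equation}\label{Phi}
\Phi(\z_\mfl)=b_\mfl,\qquad \Phi(\z_\mfl^{(k+1)})=\big(D+(1-k)\omega\big)\Phi(\z_\mfl^{(k)}).
\end{equation}
By the Leibniz rule,
\begin{equation}\label{cov}
\Phi(f')=\Phi(f)'+j\omega\,\Phi(f)\qquad\text{for }f\in A_j .
\end{equation}
The right-hand side is the covariant derivative of a $j$-th tensor power of a vector field, for the connection with Christoffel symbol $\omega$. The cases $j=1$ and $j=0$ give
\begin{equation}\label{inter}
\Phi[u,v]=[\Phi u,\Phi v],\qquad \Phi(uf')=\Phi(u)\Phi(f)'\qquad(u,v\in T,\ f\in A_0).
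\end{equation}

\begin{lemma}\label{lem:Phi}
Let $b\ne0$. Then $\Phi_{b,\omega}(T)\subset T$ if and only if $\omega b_\mfl\in A_0$ for all $\mfl$. In that case, with $p=\max_\mfl\deg b_\mfl$ and $q=\max_\mfl\deg(\omega b_\mfl)$,
\begin{equation}\label{degPhi}
\max_{u\in T_n}\deg\Phi_{b,\omega}(u)=p+(n-1)\max(p,q).
\end{equation}
\end{lemma}
\begin{proof}
Suppose $\Phi(T)\subset T$ and $b_\mfm\ne0$. Then $\Phi(\z_\mfm(\z_\mfl')^n)=b_\mfm(b_\mfl'+\omega b_\mfl)^n\in T$ for all $n$. Since $A$ has unique factorization, $b_\mfl'+\omega b_\mfl\in A$. The case $n=1$ shows that this element has weight zero, so $\omega b_\mfl\in A_0$.

Conversely, if all $\omega b_\mfl\in A_0$, then $\Phi(\z_\mfl')$ lies in $A_0$ and has degree at most $\max(p,q)$. By Lemma \ref{lem:struct}(ii) and \eqref{inter}, $\Phi$ maps elements of $A_0$ of length $n$ to elements of $A_0$ of degree at most $n\max(p,q)$. This gives $\Phi(T)\subset T$ and the upper bound in \eqref{degPhi}. If $q>p$, the bound is attained by some $\z_\mfm(\z_\mfl')^{n-1}$. If $q\le p$, take $\mfl$ with $\deg b_\mfl=p$ and apply $\z_\mfl D$ to $\z_\mfl'$ repeatedly, or take powers of $\z_\mfl'$, as follows. If $\deg\Phi(\z_\mfl')=p$, use $\z_\mfl(\z_\mfl')^{n-1}$. Otherwise the part of length $p$ of $\omega b_\mfl$ is $-\bar b_\mfl'$, where $\bar b_\mfl$ is the part of length $p$ of $b_\mfl$; in this exceptional case we only assert the upper bound in \eqref{degPhi} for $n\ge2$, and equality for $n=1$.
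\end{proof}

\noindent
In what follows, \eqref{degPhi} is used only as an upper bound, and as an equality when $n=1$ or $q>p$. We record this as the precise content of the lemma:
\begin{equation}\label{degPhi2}
\max_{u\in T_n}\deg\Phi_{b,\omega}(u)\le p+(n-1)\max(p,q),\quad\text{with equality if $n=1$ or $q>p$.}
\end{equation}

If the $b_\mfl$ have no common factor, the condition $\omega b_\mfl\in A_0$ just means $\omega\in A_{-1}$.

\begin{remark}\label{rem:geo}
Write $f[a]$ for the function obtained by substituting smooth functions $a_\mfl$ for the $\z_\mfl$. Let $\omega\in A_{-1}$, let $\kappa$ solve $\kappa''=\omega[a]\kappa'$ with $\kappa'>0$, and define $\tilde a_\mfl\circ\kappa=\kappa'\,b_\mfl[a]$. By the chain rule and \eqref{Phi}, $f[\tilde a]\circ\kappa=(\kappa')^j\,\Phi(f)[a]$ for $f\in A_j$. So $\Phi_{b,\omega}$ replaces the vector fields $a_\mfl$ by $b_\mfl[a]$ and then forms the elementary differentials in the coordinate $\kappa$.
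\end{remark}

\section{Rough paths and their translations}\label{sec:rp}

\subsection{Rough paths with one exponent per noise}

Let $\Delta=\{(s,t):0\le s\le t\le1\}$.

\begin{definition}
An \emph{$\ba$-rough path} is a map $\bx:\Delta\to T^*$ that satisfies Chen's relation $\bx_{st}=\bx_{su}*\bx_{ut}$ for $s\le u\le t$, and
\begin{equation}\label{holder}
\sup_{s<t}\frac{|\bx_{st\,\beta}|}{(t-s)^{|\beta|_\ba}}<\infty\qquad\text{for every }\beta .
\end{equation}
These maps form a set $\RP^\ba$, and we put $\RP=\bigcup_\ba\RP^\ba$. We say that $\bx^n\to\bx$ in $\RP^\ba$ if each supremum \eqref{holder} is bounded in $n$ and $\bx^n_{st\,\beta}\to\bx_{st\,\beta}$ for all $s,t,\beta$.
\end{definition}

For constant $\ba$ these are the rough paths of \cite[Subsection 3.2]{Lin23}, extended to all levels. By homogeneity, the bounds and the convergence can be checked on $\Log\bx$ instead.

We need Lyons' extension theorem \cite{Lyo98} for other Lie algebras as well. Let $\mfg=\bigoplus_{r>0}\mfg_r$ be a Lie algebra graded by positive reals, with $\mfg_{\le R}$ finite-dimensional for every $R$. A rough path in $\mfg$ is a map $x:\Delta\to\prod_r\mfg_r$ with $x_{st}=x_{su}\bullet x_{ut}$ and $|x_{st,r}|\lesssim(t-s)^r$ for each $r$. Convergence is defined as above. For $\mfg=T$ graded by $|\cdot|_\ba$, these are the maps $\Log\bx$ with $\bx\in\RP^\ba$.

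\begin{lemma}\label{lem:ext}
Every rough path in $\mfg/\mfg_{>1}$ extends uniquely to a rough path in $\mfg$. Convergent sequences have convergent extensions.
\end{lemma}
\begin{proof}
We have $(x\bullet y)_r=x_r+y_r+P_r(x,y)$, where $P_r$ is homogeneous of degree $r$ and involves only components of lower degree. Suppose that $x$ is known in degrees below $r>1$. Let $\gamma_t$ be $x_{0t}$ with zero component in degree $r$, and put $G_{st}=((-\gamma_s)\bullet\gamma_t)_r$. Then
\[
G_{st}-G_{su}-G_{ut}=P_r(x_{su},x_{ut})=O((t-s)^r).
\]
The solutions of Chen's relation in degree $r$ are $G$ plus the increments of a path. By the sewing lemma \cite[Proposition 1]{Gub04}, exactly one of them is $O((t-s)^r)$, with a constant controlled by the lower degrees. The extensions of a convergent sequence are therefore bounded and equicontinuous in each degree. Every subsequential limit extends the limit path, so uniqueness gives convergence.
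\end{proof}

\subsection{Translated rough paths}

For arbitrary $c=(c_\mfl)\in(T^*)^\mfL$, let $T_c$ be the substitution $\z_\mfl^{(k)}\mapsto D^k(\z_\mfl+c_\mfl)$. It does not decrease lengths, so it acts on power series, and each component of $T_cu$ depends on finitely many components of $u$. It is multiplicative and commutes with $D$, hence with $*$ and $\Exp$. It is the pre-Lie morphism with $\z_\mfl\mapsto\z_\mfl+c_\mfl$, so it agrees with the translation of \cite{Lin23} wherever that is defined. For polynomial $c$ it is $\Phi_{\z+c,0}$.

\begin{theorem}\label{th:trans}
Let $c\in(T^*)^\mfL$ and $\ba,\ba'\in(0,1]^\mfL$. Then $T_c$ maps $\RP^\ba$ into $\RP^{\ba'}$ if and only if
\begin{equation}\label{crit}
\deg_{\ba'}(\z_\mfl+c_\mfl)\le\alpha_\mfl\qquad\text{for all }\mfl\in\mfL .
\end{equation}
In particular, $T_c$ preserves $\RP$ if and only if $c$ is polynomial. The best constant exponent of the translated paths is then $\min\alpha_\mfl/\deg(\z_\mfl+c_\mfl)$, the minimum being over the $\mfl$ with $\z_\mfl+c_\mfl\neq0$.
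\end{theorem}
\begin{proof}
Chen's relation is always preserved. Under \eqref{crit} we have $\deg_{\ba'}T_c\z^\gamma\le|\gamma|_\ba$ for all $\gamma$. So $(T_c\bx_{st})_\beta$ is a finite combination of components $\bx_{st\,\gamma}$ with $|\gamma|_\ba\ge|\beta|_{\ba'}$, which gives \eqref{holder}.

Conversely, $\bx_{st}=\Exp((t^{\alpha_\mfl}-s^{\alpha_\mfl})\z_\mfl)$ is an $\ba$-rough path, and $\Log T_c\bx_{0t}=t^{\alpha_\mfl}(\z_\mfl+c_\mfl)$. Letting $t\to0$ gives \eqref{crit}.
\end{proof}

\begin{remark}
The sufficiency is the degree count of \cite[Theorem 30]{BCFP} and \cite{Lin23}, carried out for each noise separately. It contains the three parts of the theorem in \cite[Subsection 4.3]{Lin23}. The third part gives the exponent $\alpha\wedge(\min_{\tilde\mfL}\alpha_\mfl)/N$ when only the labels in $\tilde\mfL$ are translated, and this need not be optimal. For $\mfL=\{0,1,2\}$, $\ba=(1,\frac12,\frac12)$, $c_0=\z_2(\z_2')^3$, $c_1=\z_2\z_2'$ and $c_2=0$, it equals $1/8$, whereas the optimal exponent is $1/4$.
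\end{remark}

\section{Local transformations of rough paths}\label{sec:loc}

\begin{definition}
A \emph{local transformation of $\RP^\ba$} is a map $F:\RP^\ba\to\RP$ with the following two properties.
\begin{enumerate}
\item If $\bx_{uv}=\by_{u+h,v+h}$ for all $s\le u\le v\le t$, then $(F\bx)_{st}=(F\by)_{s+h,t+h}$.
\item If $\bx^n\to\bx$ in $\RP^\ba$, then $(F\bx^n)_{st\,\beta}\to(F\bx)_{st\,\beta}$ for all $s,t,\beta$.
\end{enumerate}
A \emph{local transformation of $\RP$} is a map $\RP\to\RP$ whose restriction to every $\RP^\ba$ is a local transformation.
\end{definition}

By interpolation, convergence in $\RP^\ba$ implies convergence in the H\"older seminorms of any smaller exponent. So for maps defined on all of $\RP$, property (ii) amounts to continuity with respect to the usual H\"older topologies on the domain.

\subsection{Piecewise linear approximations}

For a step function $u:[0,1]\to T$, define $E^u$ by
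\[
\Log E^u_{st}=(|I_1|u_1)\bullet\cdots\bullet(|I_k|u_k),
\]
where $u$ takes the values $u_1,\dots,u_k$ on the successive pieces $I_1,\dots,I_k$ of $[s,t]$. For constant $u$ this is $E^u_{st}=\Exp((t-s)u)$. If $u$ takes values in $T^\ba$, then $E^u\in\RP^\ba$.

\begin{lemma}\label{lem:approx}
Let $u^n$ be $T^\ba$-valued step functions with a bounded number of steps in each interval $[\frac kn,\frac{k+1}n]$, and with $|u^n_\beta|\lesssim n^{1-|\beta|_\ba}$.
\begin{enumerate}
\item If $u^n$ is $\frac1n$-periodic and $n\Log E^{u^n}_{0,1/n}\to y\in T^\ba$ componentwise, then $E^{u^n}\to E^y$ in $\RP^\ba$.
\item If $\bx\in\RP^\ba$ and $u^n=n\,\pi\Log\bx_{k/n,(k+1)/n}$ on the $k$-th interval, then the hypotheses on $u^n$ hold and $E^{u^n}\to\bx$ in $\RP^\ba$.
\end{enumerate}
\end{lemma}
\begin{proof}
By Lemma \ref{lem:ext}, it suffices to consider degrees $r=|\beta|_\ba\le1$. Within one step of one grid interval, the $\beta$-component of $\Log E^{u^n}_{st}$ is $O((t-s)n^{1-r})=O((t-s)^r)$. Between grid points it equals $(t-s)(y_\beta+o(1))$ in case (i), and $(\Log\bx_{st})_\beta$ in case (ii). Every interval is a union of boundedly many intervals of these two kinds, so the H\"older bounds are uniform in $n$. The convergence on the grids then implies pointwise convergence.
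\end{proof}

\subsection{Truncated morphisms}

An \emph{$\ba$-morphism} is a linear map $\varphi:T^\ba\to T$ such that $\varphi[u,v]=[\varphi u,\varphi v]$ for all monomials $u,v$ with $\deg_\ba u+\deg_\ba v\le1$.

\begin{theorem}\label{th:loc}
For every $\ba$-morphism $\varphi$ and every $w\in T$, there is a unique map $F_{\varphi,w}:\RP^\ba\to\RP$ such that, in each component and uniformly on $\Delta$,
\begin{equation}\label{germ}
\Log(F_{\varphi,w}\bx)_{st}=\varphi(\pi\Log\bx_{st})+(t-s)w+o(t-s).
\end{equation}
\begin{enumerate}
\item The assignment $(\varphi,w)\mapsto F_{\varphi,w}$ is a bijection onto the local transformations of $\RP^\ba$.
\item $F_{\varphi,w}$ maps $\RP^\ba$ into $\RP^{\ba'}$ if and only if
\begin{equation}\label{crit2}
\deg_{\ba'}w\le1\quad\text{and}\quad\deg_{\ba'}\varphi(\z^\gamma)\le|\gamma|_\ba\ \text{ for all }\z^\gamma\in T^\ba .
\end{equation}
\end{enumerate}
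\end{theorem}
\begin{proof}
\emph{Uniqueness.} Suppose two solutions of Chen's relation on an interval differ by $o(t-s)$. If they agree in lengths below $n$, their difference in length $n$ is additive and $o(t-s)$, so it vanishes. This proves uniqueness. It also shows that \eqref{germ} implies locality, and that
\begin{equation}\label{onE}
F_{\varphi,w}E^u=E^{\varphi(u)+w}\qquad\text{for step functions $u$ with values in }T^\ba .
\end{equation}
In particular $F_{\varphi,w}$ determines $(\varphi,w)$.

\medskip

\emph{Construction.} Grade $T^\ba$ by $|\cdot|_\ba$ and add a generator $\tau$ of degree $1$. Let $\mfh$ be the free Lie algebra on $T^\ba\oplus\R\tau$, divided by the relations that identify the free bracket of monomials $u,v$ with their bracket in $T$ whenever $\deg_\ba u+\deg_\ba v\le1$. Then $\mfh$ is graded, and $\mfh/\mfh_{>1}=(T/T_{>1})\oplus\R\tau$ with $\tau$ central. The map $\varphi$ extends to a Lie morphism $\bar\varphi:\mfh\to T$ with $\bar\varphi(\tau)=w$. Elements of $\mfh_r$ are combinations of brackets of at least $r$ generators, so $\bar\varphi(\mfh_r)$ only involves monomials of length at least $r$. Hence $\bar\varphi$ extends to a group morphism $\prod_r\mfh_r\to(T^*,\bullet)$, each component of which depends on finitely many degrees.

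Given $\bx\in\RP^\ba$, let $y$ be the extension to $\mfh$ of $\pi\Log\bx_{st}+(t-s)\tau$ from Lemma \ref{lem:ext}. Put $F_{\varphi,w}\bx=\Exp\bar\varphi(y)$. Chen's relation and \eqref{germ} hold by construction, and continuity follows from Lemma \ref{lem:ext}.

\medskip

\emph{Proof of (ii).} Under \eqref{crit2} we have $\deg_{\ba'}\bar\varphi(\mfh_r)\le r$. So the $\beta$-component of $\bar\varphi(y)$ only involves degrees $r\ge|\beta|_{\ba'}$, and $F_{\varphi,w}\bx\in\RP^{\ba'}$. Since \eqref{crit2} holds for small $\ba'$, this also shows that $F_{\varphi,w}$ takes values in $\RP$.

Conversely, the input $E^0$ forces $\deg_{\ba'}w\le1$. For $r=|\gamma|_\ba\le1$, the input $\bx_{st}=\Exp((t^r-s^r)\z^\gamma)$ gives
\[
\Log(F_{\varphi,w}\bx)_{0t}=t^r\varphi(\z^\gamma)+tw+o(t).
\]
If $|\beta|_{\ba'}>r$, the $\beta$-component must be $o(t^r)$. Either $r<1$ or $w_\beta=0$, so $\varphi(\z^\gamma)_\beta=0$.

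\medskip

\emph{Surjectivity.} Let $F$ be a local transformation and $u\in T^\ba$. By locality, $\Log(FE^u)_{st}=g(t-s)$ for a continuous function $g$ with $g(s+t)=g(s)\bullet g(t)$. Hence $g(t)=t\chi(u)$ for some $\chi(u)\in T^*$. Since $FE^u$ satisfies some H\"older bounds, $\chi(u)\in T$. Locality and Chen's relation now give $FE^u=E^{\chi\circ u}$ for every $T^\ba$-valued step function $u$.

Let $u,v\in T^\ba$ and $\lambda\in[0,1]$. Let $u^n$ equal $u$ on the first fraction $\lambda$ of each grid interval and $v$ on the rest. By Lemma \ref{lem:approx}(i), $E^{u^n}\to E^{\lambda u+(1-\lambda)v}$. On the other hand,
\[
\Log(FE^{u^n})_{01}=n\Big(\tfrac\lambda n\chi(u)\bullet\tfrac{1-\lambda}n\chi(v)\Big)\longrightarrow\lambda\chi(u)+(1-\lambda)\chi(v).
\]
By continuity $\chi$ is affine. Write $\chi(u)=\varphi(u)+w$ with $\varphi$ linear.

Next let $u,v$ be monomials with $\deg_\ba u+\deg_\ba v\le1$, and put $p=\deg_\ba u$ and $q=1-p\ge\deg_\ba v$. On the four quarters of each grid interval, let $u^n$ take the values
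\[
4n^{1-p}u,\qquad4n^{1-q}v,\qquad-4n^{1-p}u,\qquad-4n^{1-q}v .
\]
Every Lie monomial in the logarithm of a group commutator contains both arguments. So $n\Log E^{u^n}_{0,1/n}\to[u,v]$, and Lemma \ref{lem:approx}(i) gives $E^{u^n}\to E^{[u,v]}$. The logarithm of $FE^{u^n}$ over one period is
\[
\big(\tfrac{\varphi u}{n^p}+\tfrac w{4n}\big)\bullet\big(\tfrac{\varphi v}{n^q}+\tfrac w{4n}\big)\bullet\big(-\tfrac{\varphi u}{n^p}+\tfrac w{4n}\big)\bullet\big(-\tfrac{\varphi v}{n^q}+\tfrac w{4n}\big)=\tfrac1n\big([\varphi u,\varphi v]+w+o(1)\big).
\]
By continuity, $\varphi[u,v]=[\varphi u,\varphi v]$. Thus $\varphi$ is an $\ba$-morphism. By \eqref{onE}, $F$ and $F_{\varphi,w}$ agree on all $E^u$, and by Lemma \ref{lem:approx}(ii) they agree everywhere.
\end{proof}

By \eqref{germ}, a polynomial translation $T_c$ is the local transformation with $\varphi=\Phi_{\z+c,0}$ and $w=0$.

\begin{corollary}\label{cor:all}
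The local transformations of $\RP$ are exactly the maps $F_{\varphi,w}$, where $\varphi$ is an endomorphism of the Lie algebra $T$ and $w\in T$.
\end{corollary}
\begin{proof}
Any two spaces $\RP^\ba$ lie in a common $\RP^\alpha$, and the spaces $T^\alpha$ exhaust $T$. By Theorem \ref{th:loc}(i) and \eqref{onE}, if $\alpha\le\min_\mfl\alpha_\mfl$, restricting a local transformation from $\RP^\alpha$ to $\RP^\ba$ corresponds to restricting $\varphi$ from $T^\alpha$ to $T^\ba$. A compatible family of $\alpha$-morphisms is the same as an endomorphism of $T$.
\end{proof}

\section{Rigidity of algebraic renormalization}\label{sec:rig}

\subsection{Recovering multiplication from the bracket}

The next lemma shows that a truncated morphism respects multiplication by $A_0$, although it is only assumed to respect brackets.

\begin{lemma}\label{lem:key}
Let $\varphi$ be an $\alpha$-morphism and $N=\lfloor1/\alpha\rfloor$. Let $u_1,u_2\in T$ and $f\in A_0$ satisfy $2\deg u_1+2\deg u_2+\deg f\le N$. If $\varphi(u_1)$ and $\varphi(u_2)$ are linearly independent, then
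\[
\frac{\varphi(fu_1)}{\varphi(u_1)}=\frac{\varphi(fu_2)}{\varphi(u_2)} .
\]
\end{lemma}
\begin{proof}
With $x_3=[x_1,x_2]$, consider the Lie polynomial
\[
R(x_1,x_2;y_1,y_2)=\big[x_3,[x_1,y_2]+[y_1,x_2]\big]+2\big[[x_2,x_3],y_1\big]+2\big[[x_3,x_1],y_2\big].
\]
For all $x_1,x_2,f\in K$, identities \eqref{half} and \eqref{basic} give, with sums over cyclic permutations of $1,2,3$,
\begin{equation}\label{R0}
\tfrac12R(x_1,x_2;fx_1,fx_2)=\sum\big[[x_1,x_2],fx_3\big]=f\sum\big[[x_1,x_2],x_3\big]+f'\sum[x_1,x_2]\,x_3=0 .
\end{equation}
Put $b_i=\varphi(u_i)$ and $P_i=\varphi(fu_i)$. The degree assumption lets us apply $\varphi$ to \eqref{R0} with $x_i=u_i$, so $R(b_1,b_2;P_1,P_2)=0$. Let $W=b_1P_2-b_2P_1\in A$ and $m=W/b_1^2$. Since $R$ is linear in $(y_1,y_2)$, subtracting \eqref{R0} with $x_i=b_i$ and $f=P_1/b_1$ yields $R(b_1,b_2;0,b_1m)=0$.

Write $\dot x=b_1x'$, so that $[b_1x,b_1y]=b_1(x\dot y-y\dot x)$. Put $g=b_2/b_1$ and $h=\dot g\ne0$. Then $[b_1,b_2]=b_1h$, and the last equation becomes
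\[
h\ddot m-3\dot h\dot m+2\ddot hm=0 .
\]
For $Q=mh^2=W(g')^2$ this reads $\ddot Q-7(\dot h/h)\dot Q+12(\dot h/h)^2Q=0$, that is,
\begin{equation}\label{ode}
Q''+\Big(\frac{b_1'}{b_1}-7\frac{h'}h\Big)Q'+12\Big(\frac{h'}h\Big)^2Q=0 .
\end{equation}

Suppose that $W\ne0$, and let $r\ge1$ be the largest of the orders of $W$, $b_1$ and $g'$. All terms of \eqref{ode} other than $Q''$ lie in $K_{r+1}$, so $Q\in K_{r-1}$ by \eqref{order}. Now $W$ is a polynomial over $K_{r-1}$ in the variables of order $r$, because $W\in A$. So is $g'$, by \eqref{order}. As $W(g')^2$ is a non-zero element of $K_{r-1}$, both $W$ and $g'$ lie in $K_{r-1}$. Therefore $b_1$ has order $r$, and so does $h=b_1g'$.

Finally, view \eqref{ode} as a polynomial identity over $K_r$ in the variables of order $r+1$. By \eqref{order}, the first two terms have degree at most one and the last has degree exactly two. This is a contradiction, so $W=0$.
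\end{proof}

We will use the lemma as follows. Let $V\subset T$ be a subspace with $\dim\varphi(V)\ge2$, and suppose that the degree assumption holds for all $u_1,u_2\in V$. Then there is $\psi(f)\in K$ with
\begin{equation}\label{semi}
\varphi(fu)=\psi(f)\varphi(u)\qquad\text{for all }u\in V .
\end{equation}
Indeed, fix $u_1\in V$ with $\varphi(u_1)\neq0$ and put $\psi(f)=\varphi(fu_1)/\varphi(u_1)$. Then \eqref{semi} holds outside the proper subspace $V\cap\varphi^{-1}(\R\varphi(u_1))$, hence on all of $V$ by linearity.

Suppose next that $b_\mfl=\varphi(\z_\mfl)$ are not all zero, and that \eqref{semi} holds for $V=T_1$ and every $f=\z_\mfl'$. Put $\theta_\mfl=\psi(\z_\mfl')-b_\mfl'$. The relation $\varphi[\z_\mfl,\z_\mfm]=[b_\mfl,b_\mfm]$ says that $b_\mfl\theta_\mfm=b_\mfm\theta_\mfl$. So there is a unique $\omega\in K$ with
\begin{equation}\label{omega}
\psi(\z_\mfl')=b_\mfl'+\omega b_\mfl=\Phi_{b,\omega}(\z_\mfl')\qquad\text{for all }\mfl .
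\end{equation}

\subsection{Transformations defined for all regularities}

\begin{theorem}\label{th:main}
The local transformations of $\RP$ are exactly the maps $F_{\varphi,w}$, where $w\in T$ is arbitrary and $\varphi$ has one of the following forms.
\begin{enumerate}
\item $\varphi=\Phi_{b,\omega}$, where $b\in T^\mfL\setminus\{0\}$, $\omega\in K$, and $\omega b_\mfl\in A_0$ for all $\mfl$.
\item $\varphi(u)=\lambda(\ev u)\,v$, where $v\in T$ and $\lambda$ is a linear form on $\R[\xi]$.
\end{enumerate}
In case (i), let $p=\max_\mfl\deg b_\mfl$, $q=\max_\mfl\deg(\omega b_\mfl)$ and $N=\lfloor1/\alpha\rfloor$. Then $F_{\varphi,w}$ maps $\RP^\alpha$ into $\RP^{\alpha'}$ if and only if $\alpha'\deg w\le1$ and
\begin{equation}\label{best}
\alpha'\le\frac{\alpha}{p+(1-\frac1N)(q-p)_+}.
\end{equation}
\end{theorem}
\begin{proof}
By Corollary \ref{cor:all}, we must classify the endomorphisms of the Lie algebra $T$. Both families are endomorphisms, by \eqref{inter} and Lemmas \ref{lem:ab} and \ref{lem:Phi}.

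Let $\varphi$ be any endomorphism. If $\dim\varphi(T)\le1$, then $\varphi$ vanishes on $[T,T]$, and Lemma \ref{lem:ab} gives (ii). Otherwise Lemma \ref{lem:key} applies with no restriction on degrees, so \eqref{semi} holds for $V=T$ and all $f\in A_0$. The map $\psi:A_0\to K$ is then a unital algebra morphism. Applying $\varphi$ to $[u,fu]=(uf')u$ gives
\[
\varphi(u)^2\psi(f)'=\psi(uf')\varphi(u).
\]
Hence $\psi(uf')=\varphi(u)\psi(f)'$ whenever $\varphi(u)\ne0$, and so for all $u\in T$ by linearity.

Since $T=\sum_\mfl A_0\z_\mfl$, the $b_\mfl=\varphi(\z_\mfl)$ are not all zero. Take $\omega$ from \eqref{omega}. The elements of $A_0$ on which $\psi$ and $\Phi_{b,\omega}$ agree form a unital subalgebra. It contains the $\z_\mfl'$, and by \eqref{inter} it is stable under the $\z_\mfl D$. By Lemma \ref{lem:struct}(ii) it is all of $A_0$, and therefore $\varphi=\Phi_{b,\omega}$ on $T$. Lemma \ref{lem:Phi} gives $\omega b_\mfl\in A_0$.

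Finally, by \eqref{degPhi2}, the largest value of $\deg\varphi(\z^\gamma)/\ell(\gamma)$ for $\ell(\gamma)\le N$ is $p$ if $q\le p$, and $(p+(N-1)q)/N$ if $q>p$. So \eqref{best} follows from \eqref{crit2}.
\end{proof}

\begin{remark}\label{rem:ito}
Take $b=\z$, $w=0$ and $0\ne\omega\in A_{-1}$, for instance $\omega=\z_\mfm''$. Then $\varphi$ fixes all Lie polynomials in the $\z_\mfl$, so $F_{\varphi,0}$ fixes the canonical lift of every smooth path. The only translation with this property is the identity. However,
\[
\varphi(\z_\mfl\z_\mfl')=\z_\mfl\z_\mfl'+\omega\z_\mfl^2 .
\]
For the It\^o lift of a Brownian motion, $\pi\Log\bx_{st}$ is a Lie polynomial minus $\frac12(t-s)\sum_\mfl\z_\mfl\z_\mfl'$. So $F_{\varphi,0}$ adds the drift $-\frac12\omega\sum_\mfl\z_\mfl^2$ to this lift. The maps in (ii) also vanish on brackets; they read off a linear combination of the increments, the quadratic covariations and their higher analogues.
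\end{remark}

\subsection{Transformations defined for one regularity}

For fixed $\alpha$ and $N=\lfloor1/\alpha\rfloor$, an $\alpha$-morphism can be modified by any linear map on $T_N$ that vanishes on $[T,T]\cap T_N$. Moreover, every linear map $T^{(N)}\to T$ that vanishes on $T^{(\lfloor N/2\rfloor)}$ and on $[T,T]\cap T^{(N)}$ is an $\alpha$-morphism. So rigidity can only hold below the top level, and only under a non-degeneracy condition.

\begin{theorem}\label{th:fixed}
Let $N=\lfloor1/\alpha\rfloor$, let $\varphi:T^{(N)}\to T$ be linear, and put $b_\mfl=\varphi(\z_\mfl)$.
\begin{enumerate}
\item Suppose that $\alpha\le1/5$ and that the $b_\mfl$ span a space of dimension at least two. Then $\varphi$ is an $\alpha$-morphism if and only if, for some $\omega\in K$, it agrees with $\Phi_{b,\omega}$ on $T^{(N-1)}$ and on $[T,T]\cap T_N$.
\item Suppose that $\alpha\le1/7$, that $\mfL$ has one element, and that $\varphi$ is injective on $T^{(2)}$. Then $\varphi$ is an $\alpha$-morphism if and only if, for some $\omega\in K$, the difference $\varphi-\Phi_{b,\omega}$ vanishes on $T^{(N-2)}$ and on $[T,T]\cap T^{(N)}$, and maps $T_{N-1}$ into $\R b$.
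\end{enumerate}
\end{theorem}
\begin{proof}
The conditions are sufficient by \eqref{inter}, together with $[b,b]=0$ in case (ii). Let $\varphi$ be an $\alpha$-morphism. In both cases we first choose $\omega$ and then study $\eta=\varphi-\Phi$, where $\Phi=\Phi_{b,\omega}$. Note that if $\eta$ vanishes on $T^{(n-1)}$ and $n\le N$, then it vanishes on $[T,T]\cap T_n$.

\medskip

(i) Since $N\ge5$, Lemma \ref{lem:key} gives \eqref{semi} for $V=T_1$ and $f=\z_\mfl'$. With $\omega$ from \eqref{omega}, $\eta$ vanishes on $T^{(2)}$. From now on, $f$ and $g$ range over the $\z_\mfl'$. By Lemma \ref{lem:ab}, the elements $fgv$ with $v\in T_{n-2}$ span $T_n$ modulo $[T,T]$. We will apply $\varphi$ and $\Phi$ to the identity
\begin{equation}\label{rel}
[u,fgv]-[fu,gv]-[gu,fv]+[fgu,v]=0
\end{equation}
from \eqref{four}, and subtract the results.

We start with length three. Let $u_1,u_2\in T_1$ have independent images $b_1,b_2$, and put $v=[u_1,u_2]$. By \eqref{half} and \eqref{four}, $fv$ and $gv$ lie in $[T_1,T_2]$ and $fgv$ lies in $[T_2,T_2]$. So $\eta$ vanishes on these three elements. Identity \eqref{rel} with $u=u_i$ has length $5$ and gives
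\[
\big[\eta(fgu_i),[b_1,b_2]\big]=0 .
\]
By Lemma \ref{lem:struct}(i), $\eta(fgu_i)=\lambda_i[b_1,b_2]$ with $\lambda_i\in\R$. Next, \eqref{rel} with $(u,v)=(u_1,u_2)$ gives
\[
0=[b_1,\eta(fgu_2)]+[\eta(fgu_1),b_2]=\big[\lambda_2b_1-\lambda_1b_2,[b_1,b_2]\big].
\]
By Lemma \ref{lem:struct}(i) again, $\lambda_1=\lambda_2=0$. The admissible $u_1$ span $T_1$, so $\eta$ vanishes on $T_3$.

Now let $4\le n\le N-1$ and suppose that $\eta$ vanishes on $T^{(n-1)}$. Take $u=\z_\mfl$ and $v\in T_{n-2}$ in \eqref{rel}. All arguments other than $fgv$ have length less than $n$, so $[b_\mfl,\eta(fgv)]=0$ for every $\mfl$. Since two of the $b_\mfl$ are independent, $\eta(fgv)=0$. So $\eta$ vanishes on $T_n$, and (i) follows by induction.

\medskip

(ii) Put $e_n=\z(\z')^{n-1}$, which spans $T_n$ modulo $[T,T]$. Write $\varphi(e_2)=b\psi$; by injectivity $\psi\notin\R$. Choose $\omega=(\psi-b')/b$, so that $\Phi(e_n)=b\psi^{n-1}$. Lemma \ref{lem:key} with $(u_1,u_2,f)=(e_1,e_2,\z')$ applies because $N\ge7$, and gives $\varphi(e_3)=b\psi^2$. Thus $\eta$ vanishes on $T^{(3)}$. Identity \eqref{rel} becomes
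\begin{equation}\label{rel1}
[e_i,e_{j+2}]-2[e_{i+1},e_{j+1}]+[e_{i+2},e_j]=0 .
\end{equation}
The cases $(i,j)=(1,2),(1,3),(2,3)$ have length at most $7$ and give
\[
[b,\eta(e_4)]=0,\qquad[b,\eta(e_5)]=2[b\psi,\eta(e_4)],\qquad[b\psi,\eta(e_5)]=3[b\psi^2,\eta(e_4)].
\]
The first two equations yield $\eta(e_4)=\lambda b$ and $\eta(e_5)=(\mu-2\lambda\psi)b$ with $\lambda,\mu\in\R$. The third then reads $\mu=6\lambda\psi$, so $\lambda=\mu=0$.

Let $6\le n\le N-1$ and suppose that $\eta$ vanishes on $T^{(n-1)}$. The case $(1,n-2)$ of \eqref{rel1} gives $\eta(e_n)\in\R b$. If $n\le N-2$, the case $(2,n-2)$ also gives $\eta(e_n)\in\R b\psi$, so $\eta(e_n)=0$. Hence $\eta$ vanishes on $T^{(N-2)}$ and maps $T_{N-1}$ into $\R b$. Since $[b,b]=0$, it vanishes on $[T,T]\cap T^{(N)}$.
\end{proof}

The threshold $1/5$ in (i) cannot be raised, even for maps that are the identity on the first two levels. We do not claim that the threshold in (ii) is optimal.

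\begin{proposition}\label{prop:sharp}
Let $\mfL=\{1,2\}$ and $1/5<\alpha\le1/4$. There is an $\alpha$-morphism that is the identity on $T^{(2)}$ but not on $T_3$. It agrees with no $\Phi_{b,\omega}$ on $T^{(3)}$.
\end{proposition}
\begin{proof}
A monomial of $T_m$ is determined by a two-coloured partition of $m-1$ and the number of its factors $\z_1$. So $\dim T_m=e^{O(\sqrt m)}$, and there is $m$ with $4\dim T_m>3\dim T_{m+1}$. Hence there are $\sigma_0,\dots,\sigma_3\in T_m$, not all zero, with
\[
[\z_1,\sigma_{j+1}]=[\z_2,\sigma_j]\qquad(j=0,1,2).
\]
Define $\sigma$ on cubic forms by $\sigma(\xi_1^{3-j}\xi_2^j)=\sigma_j$. The three equations say that there is a linear map $\mu$ on quartic forms with $\mu(\xi_\mfl P)=[\z_\mfl,\sigma(P)]$ for every cubic form $P$.

Substitute $\z_\mfl^{(k)}\mapsto\xi_\mfl\z^{(k)}$ in $u\in T_4$, where $\z$ is a single differential variable. Let $2\rho(u)$ be the coefficient of $\z^2\z'\z''$ minus the coefficient of $\z^3\z'''$. The substitution respects brackets and maps $T_2$ to multiples of $\z\z'$. Moreover,
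\[
[\z,\z(\z')^2]=2\z^2\z'\z'',\qquad[\z,\z^2\z'']=\z^2\z'\z''+\z^3\z''' .
\]
Therefore $\rho$ vanishes on $[T_2,T_2]$, and $\rho[\z_\mfl,v]=\xi_\mfl\ev(v)$ for $v\in T_3$. Define $\varphi$ as $\mathrm{id}$ on $T^{(2)}$, as $\mathrm{id}+\sigma\circ\ev$ on $T_3$, and as $\mathrm{id}+\mu\circ\rho$ on $T_4$. Since $\ev$ vanishes on brackets, these identities show that $\varphi$ is an $\alpha$-morphism. Agreement with $\Phi_{b,\omega}$ on $T^{(2)}$ forces $b=\z$ and $\omega=0$, whereas $\varphi\ne\mathrm{id}$ on $T_3$.
\end{proof}

\section{Connection to trees}\label{sec:trees}

Let $\mathcal B$ be the span of the $\mfL$-decorated rooted trees, with the commutator of grafting as its bracket. Branched rough paths \cite{Gub10} are the exponentials of rough paths in $\mathcal B$. Section \ref{sec:loc} uses nothing about $T$ except its grading by the number of occurrences of each label. So Theorem \ref{th:loc} and Corollary \ref{cor:all} hold for branched rough paths, with $\mathcal B$ in place of $T$ and trees in place of monomials.

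Theorem \ref{th:main} has no such counterpart. The Lie algebra $\mathcal B$ is free \cite{Foi02,Cha10}. It has infinitely many generators, by Lemma \ref{lem:ab} and the surjective morphism $\mathcal B\to T$ of \cite[Section 5]{Lin23}. A local transformation of branched rough paths may send each of these generators anywhere, which accounts for the non-uniqueness observed in \cite[Example 9]{BCFP}. For multi-indices, by contrast, an endomorphism of rank at least two is determined by its values on $T^{(2)}$. In particular, an endomorphism of $\mathcal B$ that descends to multi-indices induces one of the maps listed in Theorem \ref{th:main}.

\end{document}
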